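\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\sgn{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the sharp dimension bounds for level sets of generalized Takagi functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Give an arbitrary sign to each dyadic tent in the series for Takagi's function. Allaart proved that the level sets of the resulting functions have maximal Hausdorff dimension $\log\big((9+\sqrt{105})/2\big)/\log 16$. This note gives a short, self-contained proof. For the upper bound, an induction on one weighted count replaces the computation of a joint spectral radius. Equality is attained by pointing every tent toward the line $y=8/17$. The maximal dimension $1/2$ for signs depending only on the scale is recovered along the way.

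\bigskip
{\it AMS subject classification}: 26A27, 28A78

\bigskip
{\it Key words and phrases}: Generalized Takagi function, Level set, Hausdorff dimension, Greedy construction
\end{abstract}

\section{Introduction}

Let $\phi(x)=\dist(x,\ZZ)$. In 1903, Takagi \cite{Takagi} showed that the continuous function
\begin{equation*}
T(x)=\sum_{n=0}^\infty 2^{-n}\phi(2^n x)
\end{equation*}
has a finite derivative at no point; its later history is told in \cite{AK}. Almost all of its level sets in $[0,1]$ are finite \cite{Buczolich}, but the highest one has Hausdorff dimension $1/2$ \cite{Baba}. By a theorem of de Amo et al.\ \cite{ABDF}, none has larger dimension.

Allaart \cite{Allaart} determined what becomes of this bound when the tents in the series are given signs. Following his notation, let $\TT_v$ consist of the functions
\begin{equation}
f(x)=\sum_{n=0}^\infty 2^{-n}\omega_n(x)\phi(2^n x), \qquad 0\leq x\leq 1,
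\label{eq:f}
\end{equation}
in which $\omega_n$ takes a constant value $\pm1$ on every interval $[j2^{-n},(j+1)2^{-n})$. This is the {\em flexible} case. The {\em rigid} case is the subclass $\TT_c$ in which no $\omega_n$ depends on $x$. Write $L_f(y):=\{x\in[0,1]: f(x)=y\}$, and let $\dim_H$ stand for Hausdorff dimension.

\subsection{The sharp bounds}

We prove the following two results, which are Theorems 1.1 and 1.3 of \cite{Allaart}. The second is our main concern.

\begin{theorem}[Allaart] \label{thm:rigid}
If $f\in\TT_c$, then $\max_y\dim_H L_f(y)=1/2$. The maximizing levels are dense in $f([0,1])$, and one of them is
$y=\sum_{n=0}^\infty 4^{-n-1}(\omega_{2n}+\omega_{2n+1})$.
\end{theorem}

\begin{theorem}[Allaart] \label{thm:flexible}
Let $\alpha=(9+\sqrt{105})/2$ be the positive root of $\alpha^2=9\alpha+6$. Then
\begin{equation*}
\max_{f\in\TT_v}\ \max_{y\in\RR}\ \dim_H L_f(y)=d_v^*:=\frac{\log\alpha}{\log 16}\approx 0.8166.
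\end{equation*}
\end{theorem}

The only earlier proof of Theorem \ref{thm:flexible} known to us is the original one. (Later work on slices of Takagi graphs, such as \cite{ABK,SY}, treats series whose amplitudes decay more slowly.) Building on \cite{ABDF}, Allaart counts the segments of the partial sums that lie near a given level, and bounds the counts by products of two $3\times3$ matrices. His main effort goes into the joint spectral radius of this pair, which he finds by rewriting an arbitrary product in three stages. His extremal function is specified by four cases, according to the stage modulo 4, and is analyzed with a dimension theorem for multi-type Moran sets.

We keep the counting step: Lemma \ref{lem:count} is essentially \cite[Lemma 3.2]{Allaart} in other variables, and is proved here from a single subdivision formula. The other two steps are replaced.

For the upper bound we use one weighted count $W_n$. At each stage it is estimated either from the preceding stage or from the one before that, and the theorem follows by induction. Controlling products by an adapted weight is a familiar idea from the theory of extremal norms \cite{RS,GP}, but no result of that theory is needed.

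For the lower bound we choose all signs by one greedy rule. A four-line table then shows that a certain segment produces nine copies of itself at scale $1/16$ and six at scale $1/256$, which accounts for the equation $\alpha^2=9\alpha+6$. The level $8/17$ is taken from Allaart's example, from which the rule was abstracted.

\section{Preliminaries} \label{sec:prelim}

Fix $f\in\TT_v$. Let $f_n$ be the sum of the first $n$ terms of \eqref{eq:f}, so that $f_0\equiv0$ and $f_n$ is affine on each dyadic interval of length $2^{-n}$. Put
\begin{equation*}
g_n:=\tfrac12\,4^n f_{2n}.
\end{equation*}
An {\em $n$-piece} is the restriction of $g_n$ to an interval $[j4^{-n},(j+1)4^{-n}]$. It is {\em flat} if it is constant, and {\em sloped} otherwise. Its {\em children} are the four $(n+1)$-pieces over the same interval. We have
\begin{equation*}
g_{n+1}(x)=4g_n(x)+2\omega_{2n}(x)\phi(4^nx)+\omega_{2n+1}(x)\phi(2\cdot4^nx).
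\end{equation*}
So if an $n$-piece has end values $a,b$, then the five successive end values of its children are
\begin{equation}
(4a,\ 3a+b,\ 2a+2b,\ a+3b,\ 4b)+\omega\,(0,\eps,1,\eps',0).
\label{eq:subdivision}
\end{equation}
Here $\omega$ is the value of $\omega_{2n}$ inside the interval, and $\eps,\eps'\in\{0,1\}$ are the values of $(1+\omega_{2n}\omega_{2n+1})/2$ inside its two halves. By induction, all end values are integers.

\begin{lemma} \label{lem:pieces}
\begin{enumerate}[(i)]
\item A flat piece at height $a$ has two flat and two sloped children. All their end values lie in $\{4a,4a+\omega\}$.
\item The children of a sloped piece with end values $a,b$ form a monotone path from $4a$ to $4b$. At most one of them is flat, and none is unless $|b-a|=1$.
\item Every piece has a flat descendant.
\item $|\frac12 4^nf-g_n|\leq 1/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=b-a$. By \eqref{eq:subdivision}, the increments of the children are $r-1,r,r,r+1$ in some order. Together with \eqref{eq:subdivision} itself, this gives (i)--(iii). Since $|g_{n+1}-4g_n|\leq1$ and $4^{-i}g_{n+i}\to\frac12 4^nf$ as $i\to\infty$, the difference in (iv) is at most $\sum_{i\geq1}4^{-i}=1/3$.
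\end{proof}

Both lower bounds will come from the following classical estimate (see Moran \cite{Moran}).

\begin{lemma} \label{lem:moran}
Let $s>0$. Starting from one compact interval of positive length, form successive generations by replacing each interval $I$ with finitely many nonoverlapping compact subintervals $J$ such that
\begin{equation*}
\frac1{256}\leq\frac{|J|}{|I|}\leq\frac14 \qquad\mbox{and}\qquad \sum_J|J|^s=|I|^s.
\end{equation*}
Then the set $K$ of points covered by every generation has $\dim_H K\geq s$.
\end{lemma}

\begin{proof}
Consider the infinite branches of this tree of intervals, and give mass $|I|^s$ to the set of branches through $I$. These masses are consistent, so they define a measure. Let $\mu$ be its image under the map sending a branch to its limit point in $K$. Given a sufficiently short interval $U$, stop each branch at its first member of length at most $|U|$. The stopping intervals do not overlap and are longer than $|U|/256$, so at most $258$ of them meet $U$. Hence $\mu(U)\leq258|U|^s$, and every cover of $K$ by short intervals $U_i$ satisfies $\sum|U_i|^s\geq\mu(K)/258>0$.
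\end{proof}

\section{Proofs of the sharp bounds} \label{sec:proofs}

Fix $f\in\TT_v$ and $y\in\RR$, and let $k_n$ be an integer nearest to $\frac12 4^ny$. The integer $k_{n+1}-4k_n$ has absolute value at most $5/2$, and hence at most $2$.

Let $c_n$ be the number of flat $n$-pieces at height $k_n$. Let $l_n$ and $u_n$ be the numbers of $n$-pieces taking the values $k_n-\frac12$ and $k_n+\frac12$, respectively. Put
\begin{equation*}
m_n:=\max\{l_n,u_n\}, \qquad p_n:=2c_n+m_n, \qquad q_n:=2c_n+l_n+u_n.
\end{equation*}
Note that $p_n\leq q_n$, $c_0\leq 1$ and $m_0=0$.

\begin{lemma} \label{lem:count}
For each $n\geq0$, the set $L_f(y)$ is covered by at most $q_n$ intervals of length $4^{-n}$. Moreover, $m_{n+1}\leq p_n$, and
\begin{align}
p_{n+1}&\leq p_n+2q_n, & q_{n+1}&\leq 3q_n && \mbox{if } k_{n+1}=4k_n, \label{eq:stay}\\
p_{n+1}&\leq 3p_n, & q_{n+1}&\leq 3p_n+m_n && \mbox{if } k_{n+1}\neq4k_n. \label{eq:move}
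\end{align}
\end{lemma}

\begin{proof}
If $f(x)=y$, then $|g_n(x)-k_n|\leq\frac13+\frac12<1$. An $n$-piece over $x$ has integer end values, so it takes the value $k_n$. It is therefore counted by $c_n$, $l_n$ or $u_n$, and this gives the cover.

Next we sort the pieces counted at stage $n+1$ by their parents. Each of these pieces takes a value within $5/2$ of $4k_n$. So by Lemma \ref{lem:pieces}(i), a flat parent must have height $k_n$. The flat parents thus contribute at most $2c_n$ to $c_{n+1}$, and at most $2c_n$ to $l_{n+1}+u_{n+1}$.

By Lemma \ref{lem:pieces}(ii), a sloped parent contributes at most one to each of $c_{n+1}$, $l_{n+1}$ and $u_{n+1}$. Its children reach the interval $(4k_n,4k_n+4)$ only if it is counted by $u_n$, the interval $(4k_n-4,4k_n)$ only if it is counted by $l_n$, and the value $4k_n$ only if it is counted by at least one of these. The contribution of all sloped parents to $(c_{n+1},l_{n+1},u_{n+1})$ is therefore at most
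\begin{equation*}
(l_n+u_n,\,l_n,\,u_n)\quad\mbox{if } k_{n+1}=4k_n, \qquad\quad (m_n,m_n,m_n)\quad\mbox{otherwise}.
\end{equation*}

Adding the two contributions gives $m_{n+1}\leq p_n$ in both cases. It also gives $c_{n+1}\leq q_n$ and $l_{n+1}+u_{n+1}\leq q_n$ in the first case, and $c_{n+1}\leq p_n$ and $l_{n+1}+u_{n+1}\leq p_n+m_n$ in the second. These imply \eqref{eq:stay} and \eqref{eq:move}.
\end{proof}

\subsection{Rigid case: proof of Theorem \ref{thm:rigid}}

This subsection is not needed for Theorem \ref{thm:flexible}.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
For $f\in\TT_c$, all $n$-pieces have the same $\omega$ and the same $\eps=\eps'$ in \eqref{eq:subdivision}. A flat piece at height $a$ has its two flat children at height $4a+\omega\eps$. A piece with end values $a$ and $a+\omega$, in either order, has its flat child at height $4a+\omega(3+\eps)$. No other piece has a flat child.

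These two kinds of height differ modulo $4$, and each determines $a$. So the parents of the pieces counted by $c_{n+1}$ are either all flat, or all sloped with one common range. By the proof of Lemma \ref{lem:count}, it follows that
\begin{equation*}
c_{n+1}\leq M_n:=\max\{2c_n,m_n\}.
\end{equation*}
As $m_{n+1}\leq p_n\leq2M_n$, we obtain $M_{n+1}\leq2M_n$. Hence $q_n\leq3M_n\leq6\cdot2^n$, and $\dim_H L_f(y)\leq1/2$.

Conversely, take a flat $N$-piece, over which $f_{2N}\equiv v$, say, and pass repeatedly to the two flat children. By Lemma \ref{lem:moran}, the limit set has dimension at least $1/2$. Since $\omega\eps=(\omega_{2n}+\omega_{2n+1})/2$ at stage $n$, on this set $f$ has the constant value
\begin{equation*}
v+\sum_{n=N}^\infty 4^{-n-1}(\omega_{2n}+\omega_{2n+1}).
\end{equation*}
The choice $N=0$ gives the level named in the theorem. By Lemma \ref{lem:pieces}(iii), the construction can be started inside any subinterval of $[0,1]$. Since $f$ is continuous, the levels so obtained are dense in its range.
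\end{proof}

\subsection{Flexible case: a greedy extremal function}

Let $y=8/17$. Define $f\in\TT_v$ recursively by pointing every tent toward this level: on a dyadic interval of length $2^{-n}$ with midpoint $z$, take
\begin{equation}
\omega_n=\sgn\big(y-f_n(z)\big).
\label{eq:greedy}
\end{equation}
This sign is never zero, because $f_n(z)$ is a dyadic rational.

\begin{proposition} \label{prop:lower}
This function satisfies $\dim_H L_f(8/17)\geq d_v^*$.
\end{proposition}

\begin{proof}
Label each closed dyadic interval of length $2^{-n}$ with the values $(a,b)$ of $17\cdot2^n(f_n-y)$ at its endpoints. At its midpoint $f_{n+1}-f_n=2^{-n-1}\omega_n$, so its halves have labels $(2a,h)$ and $(h,2b)$, where
\begin{equation*}
h=a+b-17\sgn(a+b).
\end{equation*}
This rule commutes with reversing and with negating the labels, so we identify labels that differ by these operations. Apply it twice to each of the following four labels (a dash marks a quarter that we discard):
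\begin{equation*}
\begin{array}{c|c|c|c|c}
\mbox{type} & \mbox{label} & \mbox{halves} & \mbox{quarters} & \mbox{their types}\\ \hline
A & (1,-16) & (2,2,-32) & (4,-13,4,-13,-64) & B,B,B,-\\
B & (4,-13) & (8,8,-26) & (16,-1,16,-1,-52) & A,A,A,C\\
C & (1,52) & (2,36,104) & (4,21,72,123,208) & D,-,-,-\\
D & (4,21) & (8,8,42) & (16,-1,16,33,84) & A,A,-,-
\end{array}
\end{equation*}
Along the route $A\to B\to A$, an interval of type $A$ yields $3\cdot3=9$ intervals of type $A$ and relative length $1/16$. Along the route $A\to B\to C\to D\to A$ it yields $3\cdot1\cdot1\cdot2=6$ more, of relative length $1/256$. These fifteen intervals do not overlap, and for $s=d_v^*$,
\begin{equation*}
9\cdot16^{-s}+6\cdot256^{-s}=\frac9\alpha+\frac6{\alpha^2}=1.
\end{equation*}
The label of $[0,1]$ is $(-8,-8)$, so $[0,\frac12]$ has label $(-16,1)$ and is of type $A$. Starting from this interval, Lemma \ref{lem:moran} gives a set $K$ with $\dim_H K\geq d_v^*$, each point of which lies in arbitrarily short intervals of type $A$. On such an interval of length $2^{-n}$ we have $|f_n-y|<2^{-n}$. Thus $f=y$ on $K$.
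\end{proof}

\subsection{Flexible case: the upper bound}

We return to arbitrary $f\in\TT_v$ and $y\in\RR$. Put
\begin{equation*}
\lambda:=\sqrt\alpha, \qquad \theta:=\alpha-9=\frac6\alpha, \qquad W_n:=(1-\theta)p_n+\theta q_n.
\end{equation*}
Since $9.61<\alpha<10$, we have $\lambda>3.1$ and $0.6<\theta<1$.

\begin{proposition} \label{prop:upper}
For all $n\geq0$, we have $W_n\leq2\lambda^n$ and $q_n\leq2.1\lambda^n$.
\end{proposition}

\begin{proof}
We have $q_0\leq2$, and $q_1\leq6$ by Lemma \ref{lem:count}. As $W_n\leq q_n$, this settles $n=0$ and $n=1$. Let $n\geq1$, and assume the bounds for $n-1$ and $n$.

\medskip
{\em Case 1:} $k_{n+1}=4k_n$. By \eqref{eq:stay}, $q_{n+1}\leq3q_n\leq2.1\lambda^{n+1}$ and
\begin{equation*}
W_{n+1}\leq W_n+2q_n\leq6.2\lambda^n\leq2\lambda^{n+1}.
\end{equation*}

{\em Case 2:} $k_{n+1}\neq4k_n$. Here we go back two stages. Whichever of \eqref{eq:stay} and \eqref{eq:move} applied at the preceding step, we have $p_n\leq p_{n-1}+2q_{n-1}$ and $m_n\leq p_{n-1}$. So \eqref{eq:move} gives
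\begin{equation*}
p_{n+1}\leq3p_{n-1}+6q_{n-1}, \qquad q_{n+1}\leq4p_{n-1}+6q_{n-1}.
\end{equation*}
The weight $\theta$ was chosen to make $\alpha(1-\theta)=3+\theta$ and $\alpha\theta=6$. Hence
\begin{equation*}
W_{n+1}\leq(3+\theta)p_{n-1}+6q_{n-1}=\alpha W_{n-1}\leq2\lambda^{n+1}.
\end{equation*}
Finally, since $p_{n-1}\leq q_{n-1}$, $\theta>0.6$ and $2.1\alpha>20$,
\begin{equation*}
q_{n+1}\leq10(0.4p_{n-1}+0.6q_{n-1})\leq10W_{n-1}\leq20\lambda^{n-1}\leq2.1\lambda^{n+1}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flexible}]
By Lemma \ref{lem:count} and Proposition \ref{prop:upper}, at most $2.1\alpha^{n/2}$ intervals of length $4^{-n}$ are needed to cover $L_f(y)$. Its upper box dimension, and therefore its Hausdorff dimension, is at most $\log\sqrt\alpha/\log4=d_v^*$. Proposition \ref{prop:lower} shows that this value is attained.
\end{proof}

\section{An open problem}

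The rule \eqref{eq:greedy} makes sense for any $y$ that is not a dyadic rational. This suggests a question which the arguments above do not answer.

\medskip
\noindent{\bf Problem.} For every such $y$, does the greedy function maximize $\dim_H L_f(y)$ over $f\in\TT_v$?

\end{document}
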